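\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ini}{in}
\def\Z{\mathbb{Z}}
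\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calm}{\mathcal{M}}

\begin{document}

\title[Cox rings of Quot schemes on the projective line]{On Cox rings and birational geometry of Quot schemes on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any vector bundle on $\P^1$ and any degree above an explicit bound, we show that the Cox ring of the Quot scheme is generated by three kinds of minors, and we find all Mori chambers and their models. For trivial bundles every positive degree is covered, and we also obtain a basis, the relations, and a toric degeneration of the Cox ring. In characteristic zero, every irreducible Quot scheme on $\P^1$ which contains a locally free quotient is log Fano. Some hypothesis is necessary: we construct a smooth Quot scheme on $\P^1$ of Picard number two which is not a Mori dream space.
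\end{abstract}

\maketitle

\section{Introduction}

Let $E=\bigoplus_{i=1}^n\calo(-c_i)$ be a vector bundle on $\P^1$ over an algebraically closed field $k$, twisted so that $0=c_1\le\dots\le c_n=:c$. We call $E$ \emph{balanced} if $c\le1$. For $1\le s\le n$ and $r:=n-s$, let $R=R(E,s,d)$ be the Quot scheme of exact sequences
\[
0\to F\to E\to Q\to0
\]
with $F$ of rank $s$ and degree $-d$. The points with $Q$ locally free are sections of a Grassmann bundle over $\P^1$. For trivial $E$, they are parametrized rational curves in a Grassmannian.

For trivial $E$, Str\o mme \cite{St} proved that $R$ is smooth and found its nef cone. The effective and movable cones are due to Jow \cite{Jo} and Venkatram \cite{Ve}. Ito \cite{It} described all the models in the minimal model program on $R$, and deduced that $R$ is a log Fano Mori dream space. Recently Gangopadhyay and Ito \cite{GI} proved the Mori dream property and described the models for any bundle on a complex curve of genus at least two, when the quotients have a fixed determinant of sufficiently large degree. For unbalanced bundles on $\P^1$, the Quot scheme can be singular and reducible. The components of its locally free locus were classified by Lin and Lysek \cite{LL}.

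Our aim is to strengthen Ito's theorem to a description of the Cox ring, to extend it to arbitrary $E$, and to find out where it stops being true. The following number governs the answer.

\begin{defn}\label{def_d0}
We set
\[
d_0=d_0(E,s)=\begin{cases}c_1+\dots+c_s&\text{if }c\le1,\\
\displaystyle\max_{0\le a\le c-2}\bigl\{s(a+1)+h^1(E(a))\bigr\}&\text{if }c\ge2.\end{cases}
\]
Note that $d_0\ge c_1+\dots+c_s$ and $d_0\ge s(c-1)$, and that $d_0=0$ for trivial $E$.
\end{defn}

Let $\calf,\calq$ be the universal sheaves and $\pi:\P^1\times R\to R$ the projection. Writing $\Pic(R)$ additively, we set
\[
\theta_m=-\det R\pi_*\calf(m),\qquad\alpha=\theta_m-\theta_{m-1},\qquad
\theta'_m=\det R\pi_*\calf^\vee(m)=-\theta_{-m-2}.
\]
The class $\alpha$ is independent of $m$. For $d>d_0$ we define three kinds of minors.
\begin{itemize}
\item $W\subset H^0(\alpha)$ is spanned by the coefficients of $\det\calf\to\bigwedge^sE$.
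\item For $m\ge m_0:=\lceil d/s\rceil-1$, the space $W_m\subset H^0(\theta_m)$ is spanned by the maximal minors of $H^0(E(m))\otimes\calo_R\to\pi_*\calq(m)$.
\item For $m\ge-1$, the space $W'_m\subset H^0(\theta'_m)$ is spanned by the maximal minors of $H^0(E^\vee(m))\otimes\calo_R\to\pi_*\calf^\vee(m)$.
\end{itemize}
Both targets are locally free (note that $m_0\ge c-1$), and ``maximal'' refers to their ranks. For the remaining $m$ we set $W_m=0$ and $W'_m=0$ respectively.

\begin{thm}\label{thm_cox}
Assume $s\ge2$ and $d>d_0$. Then $R$ is a locally factorial variety with $\Pic(R)=\Z\alpha\oplus\Z\theta_0$, and for all $m\in\Z$ and $i,j\ge0$,
\begin{gather*}
H^0(i\theta_m+j\theta_{m+1})=W_m^iW_{m+1}^j,\qquad H^0(i\alpha)=W^i,\\
H^0(i\theta'_m+j\theta'_{m+1})=(W'_m)^i(W'_{m+1})^j.
\end{gather*}
The Cox ring of $R$ is generated by $W$ and by the $W_m,W'_m$ with $m\le d-1$. In particular, $R$ is a Mori dream space.
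\end{thm}

Set $m_1=d-1-(c_1+\dots+c_{s-1})$. If $r\ge1$, also set
\[
d'=d+\deg E,\qquad m'_0=\lceil d'/r\rceil-1,\qquad m'_1=d-1-(c_1+\dots+c_{s+1}),
\]
and let $R'$ be the Quot scheme of subsheaves of $E^\vee$ of rank $r$ and degree $-d'$.

\begin{thm}\label{thm_models}
Assume $s\ge2$ and $d>d_0$.
\begin{enumerate}
\item The Mori chambers of $\Eff(R)$ are the cones spanned by two consecutive terms of
\[
\theta_{m_0},\ \theta_{m_0+1},\dots,\theta_{m_1},\ \alpha,\ \theta'_{m'_1},\dots,\theta'_{m'_0+1},\ \theta'_{m'_0},
\]
where the sequence ends at $\alpha$ if $r=0$. The nef cone is spanned by $\theta_{m_1}$ and $\alpha$.
\item One edge of $\Mov(R)$ is spanned by $\theta_{\lfloor d/s\rfloor}$. The other is spanned by $\alpha$ if $r\le1$, and by $\theta'_{\lfloor d'/r\rfloor}$ if $r\ge2$.
\item The model for the chamber spanned by $\theta_{m-1},\theta_m$ is the scheme
\[
R_m\subset\Gr\bigl(sm-d,H^0(E(m-1))\bigr)\times\Gr\bigl(s(m+1)-d,H^0(E(m))\bigr)
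\]
of pairs of subspaces $(K,K')$ with $H^0(\calo(1))\cdot K\subset K'$. The models on the other side of $\alpha$ are $R'$ and the corresponding schemes $R'_m$ for $E^\vee$.
\end{enumerate}
\end{thm}

For trivial $E$, Theorem \ref{thm_models} is the description in \cite{It}, where $\theta_{d-1}$ is called $\beta$. Theorem \ref{thm_cox} goes further already in that case, and so does the next result.

\begin{thm}\label{thm_balanced}
Assume that $E$ is balanced, $s\ge2$ and $d>d_0$.
\begin{enumerate}
\item The Cox ring of $R$ has a basis of products of minors, indexed by the cylindric patterns of Definition \ref{def_pattern}. It degenerates flatly to the normal semigroup ring of these patterns, and it is Gorenstein.
\item The relations among the minors in this basis are generated by those which expand a product of two of them in the basis.
\item The ring $\bigoplus_{i,j\ge0}H^0(i\theta_m+j\theta_{m+1})$ is defined by a Gr\"obner basis of quadrics, and so is its analogue for $\theta'_m,\theta'_{m+1}$. In particular, these rings are Koszul.
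\end{enumerate}
\end{thm}

The bound $d_0$ is essentially the exact threshold for irreducibility. In characteristic zero we can treat the boundary case $d=d_0$ as well.

\begin{thm}\label{thm_fano}
\begin{enumerate}
\item If $d\ge d_0$, then $R$ is an integral local complete intersection. It is log Fano if $\operatorname{char}k=0$.
\item Suppose that $R$ is irreducible, contains a locally free quotient, and is not a Grassmannian. Then deleting the summands of $E$ with $c_i>\lceil d/s\rceil$ does not change $R$, and afterwards $d\ge d_0$.
\end{enumerate}
Hence in characteristic zero, every irreducible Quot scheme of a vector bundle on $\P^1$ which contains a locally free quotient is log Fano and has a finitely generated Cox ring.
\end{thm}

One may hope that finite generation holds for all Quot schemes on $\P^1$, or at least for the smooth ones. This is false.

\begin{thm}\label{thm_counter}
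Assume $\operatorname{char}k=0$, and let $E_0=\calo\oplus\calo(79)\oplus\calo(143)\oplus\calo(241)$.
\begin{enumerate}
\item The Quot scheme of length two quotients of $E_0$ is a smooth projective $8$-fold of Picard number two which is not a Mori dream space.
\item For each $r\ge1$, the Quot scheme of quotients of $E_0\oplus\calo(241)^{r}$ of rank $r$ and degree $241r+2$ has a component whose general quotient is locally free and whose normalization does not have a finitely generated Cox ring.
\end{enumerate}
\end{thm}

For unbalanced $E$ in positive characteristic, we do not prove the log Fano property, or finite generation at $d=d_0$.

\begin{rem}
Let $c\ge2$, and let $n_0,n_c$ be the multiplicities of $\calo,\calo(-c)$ in $E$. By convexity, $d\ge d_0$ means $\deg Q\ge n_0-r$ and $d\ge s(c-1)+n_c$. Lin and Lysek \cite{LL} prove that the locally free locus is irreducible under these inequalities with $n_0,n_c$ replaced by $1$, and ask whether $R$ is then irreducible. By Theorem \ref{thm_fano}, it is if $n_0=n_c=1$. In general it is not: for $E=\calo^2\oplus\calo(-2)^2$, $s=2$ and $d=3$, each of the two splitting types of $F$ gives a locus of dimension $8$.
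\end{rem}

\begin{rem}
The subring generated by $W$, for trivial $E$, is the coordinate ring of the quantum Grassmannian. Its toric degeneration is due to Sottile and Sturmfels \cite{SS}, and our term order is modelled on theirs. Our patterns are a variant of the cylindric partitions of \cite{GKr}, and they are decomposed by the sorting method of \cite[Chapter 14]{Stu}. For balanced $E$ the Cox ring is a ring of quiver semi-invariants. Such rings are known to be spanned by determinants \cite{DW}, and their sagbi bases are studied in \cite{HeK}. The last step of the proof of Theorem \ref{thm_counter} uses the method of Gonz\'alez and Karu \cite{GK}, which originates in the examples of \cite{GNW}.
\end{rem}

Section \ref{sec_Z} presents $R$ as a quotient of an open subset of an affine complete intersection. We prove Theorem \ref{thm_fano} in Section \ref{sec_fano}, Theorems \ref{thm_cox} and \ref{thm_balanced} in Section \ref{sec_cox}, Theorem \ref{thm_models} in Section \ref{sec_cones}, and Theorem \ref{thm_counter} in Section \ref{sec_counter}. The characteristic of $k$ is arbitrary unless we say otherwise.

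\section{Construction of $R$ as a quotient}\label{sec_Z}

Throughout this section we assume $d\ge d_0$. Recall that $\bigoplus_{j=1}^s\calo(-a_j)$ with $a_1\le\dots\le a_s$ embeds in $E$ if and only if $a_j\ge c_j$ for all $j$. In particular, $R\ne\emptyset$.

Let $n_0$ be the multiplicity of $\calo$ in $E$, and set $\gamma=-\deg E$ and $N=h^1(E)$. The sequences $0\to\calo(-c_i)\to\calo(-1)^{c_i}\to\calo^{c_i-1}\to0$ for $c_i\ge1$ give
\begin{equation}\label{eq_V}
0\to E\to V\to\calo^N\to0,\qquad V:=\calo^{n_0}\oplus\calo(-1)^\gamma .
\end{equation}
If $c\le1$, then $V=E$. If $c\ge2$, then $d\ge s+N>d_0(V,s)$.

We adapt the parameter space of \cite[Section 2]{St}. Set $M_0=k^{d+s}$, $M_1=k^d$, and
\[
X=\Hom(M_0\otimes\calo,M_1\otimes\calo(1)),\qquad G=\GL(M_0)\times\GL(M_1).
\]
We regard $\nu\in X$ as a complex $C_\nu$ in degrees $0,1$. In the derived category, $\Hom(C_\nu,\calo)=M_0^\vee$ and $\Hom(C_\nu,\calo(-1))=M_1^\vee$, and the other $\Ext$ groups into these two line bundles vanish. Thus the $G$-module
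\[
Y=X\times(M_0^\vee)^{n_0}\times(M_1^\vee)^\gamma
\]
parametrizes pairs $(\nu,\varphi:C_\nu\to V)$. Composition with $V\to\calo^N$ is an equivariant map $Y\to(M_0^\vee)^N$, bilinear in $\nu$ and $\varphi$. Let $Z\subset Y$ be its zero scheme, and set $\delta=\dim Y-N(d+s)$. Over the open set
\[
X^\circ=\{\nu\mid\Ext^1(C_\nu,E)=0\},
\]
the scheme $Z$ is a vector bundle of total dimension $\delta$.

Call a family $\calf$ of bundles of rank $s$ and degree $-d$ on $\P^1$ \emph{nonpositive} if no member has a summand of positive degree. By \cite[Proposition 1.1]{St} applied to $\calf^\vee$, such a family has a canonical resolution
\[
0\to\calf\to\pi^*\calm_0\to\pi^*\calm_1(1)\to0,\qquad\calm_0^\vee=\pi_*\calf^\vee,\quad\calm_1^\vee=\pi_*\calf^\vee(-1),
\]
compatible with base change. So the open part of $Z$ where $\nu$ is surjective represents nonpositive families with a map to $E$ and with frames of $\calm_0,\calm_1$. Let $Z^\circ$ be the smaller open set where the map to $E$ is injective. Then $Z^\circ\to R$ is a principal $G$-bundle.

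The key estimate concerns the jet schemes $J_jZ$, whose points are the $\Lambda$-points of $Z$ for $\Lambda=k[\epsilon]/(\epsilon^{j+1})$.

\begin{lem}\label{lem_jets}
For every $j\ge0$, the part of $J_jZ$ over $X\setminus X^\circ$ has dimension at most $(j+1)\delta-1-(d-d_0)$. Moreover, $X\setminus X^\circ$ has codimension at least two in $X$.
\end{lem}

\begin{proof}
For $\nu\in X(\Lambda)$, regard $C_\nu=[M_0\otimes\Lambda\otimes\calo\to M_1\otimes\Lambda\otimes\calo(1)]$ as a complex on $\P^1$. Taking the coefficient of $\epsilon^j$ identifies $\Lambda$-linear maps into $(-)\otimes\Lambda$ with $k$-linear maps into $(-)$. By \eqref{eq_V}, the fiber of $J_jZ\to J_jX$ over $\nu$ is therefore $\Hom(C_\nu,E)$, of dimension $(j+1)(\delta-\dim X)+\ext^1(C_\nu,E)$.

Let $B_\nu\subset\ker\nu$ be the sum of the summands of degree at least $2-c$. It is a term of the Harder--Narasimhan filtration, so it is stable under $\epsilon$. Since $C_\nu\cong\ker\nu\oplus\coker\nu[-1]$, we have $\Ext^1(C_\nu,E)=\Ext^1(B_\nu,E)$. In particular, $B_\nu\neq0$ if $\nu$ lies over $X\setminus X^\circ$.

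Fix $B=\bigoplus_i\calo(-b_i)\ne0$ with $0\le b_i\le c-2$. Only finitely many $B$ occur as $B_\nu$. Consider triples $(e,\iota,\nu)$ such that
\begin{itemize}
\item $e$ is an endomorphism of $B$ with $e^{j+1}=0$, which makes $B$ a $\Lambda$-module;
\item $\iota:B\to M_0\otimes\Lambda\otimes\calo$ is $\Lambda$-linear and $H^0(\iota^\vee)$ is surjective;
\item $\nu\in X(\Lambda)$ and $\nu\iota=0$.
\end{itemize}
Every $\nu$ with $B_\nu\cong B$ occurs in such a triple. Indeed, the summands of $\im\nu$ have degree at most one, so $\Ext^1(\im\nu,\calo)=0$, and $B_\nu$ is a direct summand of $\ker\nu$.

The choice of $e$ has at most $\dim\Aut(B)-1$ parameters, and that of $\iota$ at most $(d+s)h^0(B^\vee)$. As $H^0(B^\vee)\otimes H^0(\calo(1))\to H^0(B^\vee(1))$ is surjective, $\nu\iota=0$ imposes $d\,h^0(B^\vee(1))$ independent linear conditions on $\nu$. Finally $\iota$ is injective, so $\Aut(B)$ acts freely on the triples with a given $\nu$. Hence $\{\nu\mid B_\nu\cong B\}$ has codimension at least $1+\sum_i(d-s(b_i+1))\ge2$ in $J_jX$. Its preimage in $J_jZ$ has dimension at most
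\[
(j+1)\delta-1-\sum_i\bigl(d-s(b_i+1)-h^1(E(b_i))\bigr),
\]
and each term of the sum is at least $d-d_0\ge0$.
\end{proof}

\begin{prop}\label{prop_Z}
The scheme $Z$ is an integral complete intersection, with canonical singularities if $\operatorname{char}k=0$. The scheme $R$ is an integral local complete intersection of dimension $rs+nd-s\gamma$, and the degrees of the summands of a general $F$ differ by at most one. For $G'=\SL(M_0)\times\SL(M_1)$, the map $k[Y]^{G'}\to k[Z]^{G'}$ is surjective.
\end{prop}

\begin{proof}
Counting equations, each component of $J_jZ$ has dimension at least $(j+1)\delta$. By Lemma \ref{lem_jets}, $X^\circ\neq\emptyset$ and every $J_jZ$ is irreducible of that dimension. So $Z$ is a generically reduced complete intersection, hence integral. In characteristic zero, a local complete intersection variety all of whose jet schemes are irreducible has canonical singularities \cite[Theorem 0.1]{Mu}. The assertions on $R$ follow because $Z^\circ\to R$ is a $G$-bundle and $Z^\circ$ dominates $X$.

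The Koszul complex $k[Y]\otimes\bigwedge^\bullet(M_0^N)$ resolves $k[Z]$. Its terms have no higher $G'$-cohomology. This is clear in characteristic zero. In general they have good filtrations, by the Cauchy formula and the tensor product theorem, and such modules are acyclic (see \cite{Do} and \cite[II.4.13, II.4.21]{Ja}). Hence the ideal of $Z$ has no higher cohomology either, which gives the surjectivity.
\end{proof}

Characters of $G$ define line bundles on $R$. The characters $\det M_0^\vee$ and $\det M_1^\vee$ give $\theta'_0$ and $\theta'_{-1}$, which generate the same group as $\alpha$ and $\theta_0$.

\begin{prop}\label{prop_invariants}
If $s\ge2$ and $d>d_0$, then $R$ is locally factorial, $\Pic(R)$ is the character group of $G$, and $\Cox(R)=k[Z]^{G'}$. The class $\alpha$ is base point free and not ample.
\end{prop}

\begin{proof}
By Lemma \ref{lem_jets}, outside a subset of codimension two, $Z$ is a vector bundle over $X^\circ$, and $X\setminus X^\circ$ has codimension at least two. Hence $k[Z]$ is normal and factorial, and its units are constant. It follows that $R$ is locally factorial and that each line bundle on $R$ comes from a character.

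The system $W$ defines the morphism $F\mapsto[\det F\subset\bigwedge^sE]$. Take $F'\in R(E,s,d-1)$. The subsheaves of colength one in $F'$ at a point $x\in\P^1$ form a $\P^{s-1}$, which is mapped to the point $\det F'(-x)$. So this morphism is nonconstant and contracts a curve. Thus $\alpha$ is not ample and $\Pic(R)$ has rank at least two. Therefore characters inject into $\Pic(R)$.

A prime divisor in $Z\setminus Z^\circ$ would be defined by a semi-invariant which trivializes the line bundle of its weight. That weight would be zero, so the semi-invariant would be constant, which is absurd. Hence $k[Z^\circ]=k[Z]$ and $\Cox(R)=k[Z]^{G'}$.
\end{proof}

\begin{rem}\label{rem_evaluate}
The formulas for $\alpha$ and $\theta_m$ attach a line bundle $L(\calf)$ to any $L\in\Pic(R)$ and any nonpositive family $\calf$. By Proposition \ref{prop_invariants}, a section of $L$ gives a regular section of $L(\calf)$ for every map $\calf\to E$, injective or not.
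\end{rem}

\section{Irreducibility and the log Fano property}\label{sec_fano}

If $s=1$, then $R$ is a projective space. If $d=c_1+\dots+c_s$, then $F$ is determined by a subspace of the multiplicity space of $\calo(-c_s)$ in $E$, and $R$ is a Grassmannian. In this section we assume $s\ge2$ and $d>c_1+\dots+c_s$.

\begin{lem}\label{lem_general}
Suppose that $R$ is irreducible and contains a locally free quotient. Then a general $F=\bigoplus\calo(-a_j)$, $a_1\le\dots\le a_s$, satisfies $a_s\le a_1+1$.
\end{lem}

\begin{proof}
Let $j$ be the largest index with $a_j>c_j$. If $a_j\ge a_1+2$, replacing $a_1,a_j$ by $a_1+1,a_j-1$ gives a point of $R$ with smaller $h^0(F(a_1))$. This contradicts semicontinuity, so $a_j\le a_1+1$.

Suppose $a_s\ge a_1+2$, and let $i\ge j$ be the largest index with $a_i<a_s$. Then $c_{i+1}=a_{i+1}>a_i$. So the sum of the first $i$ summands of $F$ lies in the sum of the first $i$ summands of $E$. Since $F$ is saturated, the two sums are equal. This contradicts $a_j>c_j$.
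\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fano}]
(1) By Proposition \ref{prop_Z}, only the log Fano property remains. Let $\operatorname{char}k=0$. The projective cone $\overline Z=\Proj k[Z][z]$ has canonical singularities, and it is a complete intersection of $N(d+s)$ quadrics in $\P^{\dim Y}$. It is Fano because $\dim Y\ge2d(d+s)$ and $d\ge N$.

Proposition \ref{prop_invariants} applies to $R(V,s,d)$, which contains $R$ as a closed subscheme. Let $L$ be the character of a very ample line bundle on $R(V,s,d)$. By Proposition \ref{prop_Z}, the space $k[Z]_{jL}$ of semi-invariants is the image of $H^0(R(V,s,d),jL)$ in $H^0(R,jL)$. Hence $R=\Proj\bigoplus_jk[Z]_{jL}$. This ring is finitely generated, so for some $q$ all elements of $k[Z]_{jL}$ have degree at most $qj$. Then $R$ is the GIT quotient of $\overline Z$ for $\calo(q)$ with its linearization twisted by $L$. A GIT quotient of a log Fano variety, for a reductive group and an ample linearization, is log Fano \cite[Corollary 3]{BGLM}.

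(2) Write $E=E'\oplus E''$, where $E''$ consists of the summands to be deleted. By Lemma \ref{lem_general} a general $F$ lies in $E'$, so every $F$ does. Then $\Hom(F,E'')=0$ for every $F$, since the graph of a nonzero map would not lie in $E'$. Hence $\calf\to E''$ vanishes, and $R=R(E',s,d)$ as schemes.

So assume $c\le\lceil d/s\rceil$. There is nothing to prove if $c\le1$. The locus of subsheaves isomorphic to a given $F$, if nonempty, has dimension
\[
\hom(F,E)-\hom(F,F)=rs+nd+s\deg E+\ext^1(F,E)-\ext^1(F,F).
\]
Both $\Ext$ groups vanish for general $F$. For $0\le a\le c-2$, take $F=\calo(-a)\oplus F'$, where $F'$ has rank $s-1$, degree $a-d$, and summands whose degrees differ by at most one. Since $a<a_1$, the summands of $F'$ have degrees at most $-a_2,\dots,-a_s$ respectively. So $F$ embeds in $E$ and is not general. We have $\ext^1(F,E)=h^1(E(a))$ and $\ext^1(F,F)=h^1(F'(a))=d-s(a+1)+1$. Irreducibility forces the first number to be smaller than the second. Thus $d\ge d_0$.

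The last assertion follows by applying \cite[Corollary 1.3.2]{BCHM} to a small $\Q$-factorialization of $R$.
\end{proof}

\section{The Cox ring of $R$}\label{sec_cox}

We assume $s\ge2$ and $d>d_0$. Until the proof of Theorem \ref{thm_cox} at the end of the section, $E$ is balanced, so $\gamma<n$.

\subsection{Periodic matrices}
For $i\in\Z$, set
\[
\kappa_i=\lfloor(i-1)/s\rfloor,\qquad a_i=\kappa_{i+d},\qquad l_i=n\kappa_i,\qquad u_i=n(a_i+1)-\gamma.
\]
Since $d\ge1$, we have $a_i\ge\kappa_{i+1}$ and $u_i>l_{i+1}$. A general $F$ is isomorphic to $F_0=\bigoplus_{i=1}^s\calo(-a_i)$.

Let $t$ be a coordinate on $\A^1$, and view $\calo(m)$ as $\calo(m\infty)$. Extend the standard frames of $E$ and $F_0$ on $\A^1$ to rational sections $e_p,f_i$ $(p,i\in\Z)$ by $e_{p+n}=te_p$ and $f_{i+s}=tf_i$. Then $f_i$ has order $\kappa_i$ at $0$ and order $-a_i$ at $\infty$. An element of $H=\Hom(F_0,E)$ is given by $f_i\mapsto\sum_px_{i,p}e_p$, where
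\[
x_{i+s,p+n}=x_{i,p},\qquad x_{i,p}=0\ \text{ unless }\ l_i<p\le u_i.
\]
By Remark \ref{rem_evaluate}, each $H^0(R,L)$ embeds in $k[H]$, compatibly with products. We say that $a\alpha+b\theta_{-1}$ has \emph{class} $(a,b)$. Thus $\theta_m,\alpha,\theta'_m$ have classes $(m+1,1)$, $(1,0)$, $(m+1,-1)$. Scaling the summands of $F_0$ shows that a section of class $(a,b)$ is homogeneous of degree $a-ba_i$ in row $i$, for $1\le i\le s$.

In terms of the matrix $(x_{i,p})$, our spaces of minors are as follows.
\begin{itemize}
\item[(a)] For $m\ge m_0$, $W_m$ is spanned by the maximal minors of $H^0(F_0(m))\to H^0(E(m))$. They use all rows $0<i\le s(m+1)-d$, and columns in the range $0<p\le n(m+1)-\gamma$.
\item[(b)] For $m\ge-1$, by Serre duality, $W'_m$ is spanned by the maximal minors of $H^1(F_0(-m-2))\to H^1(E(-m-2))$. They use all rows $-s(m+1)-d<i\le0$, and columns in the range $-n(m+1)-\gamma<p\le0$.
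\item[(c)] $W$ is spanned by the coefficients of the image of $f_1\wedge\dots\wedge f_s$ in the $k$-basis $e_{p_1}\wedge\dots\wedge e_{p_s}$, $p_1<\dots<p_s<p_1+n$. Here the exterior power is taken over $k[t^{\pm1}]$.
\end{itemize}

Give the position $(i,p)$ the weight $w(i,p)=-(sp-ni)^2$, which is periodic. Fix a term order on $k[H]$ which refines $w$ in each degree. For $p<q$,
\begin{equation}\label{eq_weight}
w(i,p)+w(i+1,q)-w(i,q)-w(i+1,p)=2sn(q-p)>0.
\end{equation}
Hence the initial monomial of a minor in (a), (b) or (c) is its diagonal term $\prod x_{i,p_i}$, provided this term is nonzero. Indeed, any other term is brought to the diagonal one by exchanging adjacent columns that are in the wrong order. In (c), we extend the sequence of columns by $p_{i+s}=p_i+n$ and make the exchanges periodically.

\begin{defn}\label{def_pattern}
A \emph{pattern} of class $(a,b)$ is an array of integers $\lambda_{i,p}$ ($i\in\Z$, $l_i\le p\le u_i$) such that
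\begin{itemize}
\item[i)] $\lambda_{i+s,p+n}=\lambda_{i,p}-b$, \ $\lambda_{i,l_i}=-b\kappa_i$, \ $\lambda_{i,u_i}=a-ba_i$;
\item[ii)] $\lambda_{i,p-1}\le\lambda_{i,p}$ for $l_i<p\le u_i$;
\item[iii)] $\lambda_{i+1,p}\le\lambda_{i,p-1}$ for $l_{i+1}<p\le u_i$.
\end{itemize}
We set $x^\lambda=\prod_{i=1}^s\prod_px_{i,p}^{\lambda_{i,p}-\lambda_{i,p-1}}$. A pattern is \emph{elementary} if $b=\pm1$ or $(a,b)=(1,0)$.
\end{defn}

The patterns are the lattice points of a rational polyhedral cone. Arrays satisfying i) and ii) correspond bijectively to monomials with row degrees $a-ba_i$.

\subsection{Initial monomials}

\begin{prop}\label{prop_upper}
The initial monomial of a nonzero section $\sigma$ of class $(a,b)$ is $x^\lambda$ for a pattern $\lambda$ of class $(a,b)$.
\end{prop}

\begin{proof}
We must check iii). Fix $i$ and $l_{i+1}<p\le u_i$. Let $K\subset F_0$ be the line subbundle spanned by $f_{i+1}-f_i$. It has degree $\kappa_i-a_{i+1}\le0$, and $F_0/K$ is the sum of $\calo(\kappa_{i+1}-a_i)$ and $s-2$ summands of $F_0$. On $\P^1\times\A^1_\tau$, consider the bundle $\calf=F_0[\tau]+\tau^{-1}K[\tau]$. Its fiber at $\tau=0$ is an extension of $K$ by $F_0/K$, so $\calf$ is nonpositive. Since $\calf/F_0[\tau]\cong K$ and $\chi(K(-1))=\deg K$, the line bundle $L$ of class $(a,b)$ satisfies
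\[
L(\calf)=\tau^jL(F_0[\tau]),\qquad j:=a+b(\kappa_i-a_{i+1}).
\]
If $\varphi,\psi\in H$ and $\varphi|_K=0$, then $\varphi+\tau\psi$ extends to $\calf$. By Remark \ref{rem_evaluate}, $\sigma(\varphi+\tau\psi)$ is divisible by $\tau^j$. In other words $\sigma\in I^j$, where $I=(x_{i+1,q}-x_{i,q}\mid q\in\Z)$ and $I^j=k[H]$ for $j\le0$.

Perturb $w$ to a weight $w'$ for which $\ini(\sigma)$ is the only heaviest monomial of $\sigma$. By \eqref{eq_weight}, we may assume that $w'(i+1,q)-w'(i,q)$ is strictly increasing for $l_{i+1}<q\le u_i$. As $\sigma$ is homogeneous in each row, we may add a constant to the weights of row $i+1$ so that this difference vanishes at $q=p$. The initial forms of the nonzero generators of $I$ are then, up to sign, the independent linear forms
\[
x_{i,q}\ \ (l_i<q<p),\qquad x_{i+1,p}-x_{i,p},\qquad x_{i+1,q}\ \ (p<q\le u_{i+1}).
\]
So $\ini(\sigma)$ lies in the $j$-th power of the ideal they generate. Compute its order at the point where the variables of the first and third kind are $0$ and all other variables are $1$. We obtain
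\[
(\lambda_{i,p-1}+b\kappa_i)+(a-ba_{i+1}-\lambda_{i+1,p})\ge j,
\]
which is iii).
\end{proof}

\begin{lem}\label{lem_elementary}
If $\lambda$ is elementary, then $x^\lambda$ is the initial monomial of a minor $[\lambda]$ in (a), (b) or (c) of the same class.
\end{lem}

\begin{proof}
Set $h=0$ if $b\ge0$, and $h=-1$ if $b=-1$. Let $J=\{i\mid\lambda_{i,l_i}\le h<\lambda_{i,u_i}\}$. For $i\in J$, define $p_i$ by $\lambda_{i,p_i-1}\le h<\lambda_{i,p_i}$. If $i,i+1\in J$, then $p_i<p_{i+1}$. Otherwise iii) at $p=p_{i+1}$ would give $h<\lambda_{i+1,p}\le\lambda_{i,p-1}\le h$.

If $b=0$, then $J=\Z$, $p_{i+s}=p_i+n$ and $x^\lambda=\prod_{i=1}^sx_{i,p_i}$. This is a diagonal term in (c).

If $b=\pm1$, each unit step in a row of $\lambda$ is the translate of exactly one step from $h$ to $h+1$. So $x^\lambda=\prod_{i\in J}x_{i,p_i}$ and $|J|=sa-bd$. For $b=1$ we have $J=\{1,\dots,sa-d\}$, and $x^\lambda$ is a diagonal term in (a) for $m=a-1$.

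For $b=-1$ we have $J=\{i_0,\dots,0\}$ with $i_0=1-sa-d$. Row $1$ of $\lambda$ is nonnegative and row $i_0-1$ is negative. Since $u_0>l_1$, condition iii) shows that $i_0\neq1$, so $J\ne\emptyset$. It also shows that $p_0\le l_1=0$ and $p_{i_0}>u_{i_0-1}=-na-\gamma$. In particular $a\ge0$, and $x^\lambda$ is a diagonal term in (b) for $m=a-1$.
\end{proof}

For a pattern $\lambda$ of class $(a,b)$, set $q=|b|$ if $b\ne0$, and $q=a$ if $b=0$. Then
\begin{equation}\label{eq_sort}
\lambda=\lambda^{(0)}+\dots+\lambda^{(q-1)},\qquad\lambda^{(j)}:=\bigl\lfloor(\lambda+j)/q\bigr\rfloor,
\end{equation}
where we round each entry. Each $\lambda^{(j)}$ is an elementary pattern, of class $(\lfloor(a+j)/q\rfloor,b/q)$. We set $[\lambda]=\prod_j[\lambda^{(j)}]$. Its initial monomial is $x^\lambda$. Together with Proposition \ref{prop_upper}, this proves the following.

\begin{prop}\label{prop_basis}
The sections $[\lambda]$, for the patterns $\lambda$ of class $(a,b)$, form a basis of $H^0(R,a\alpha+b\theta_{-1})$.\qed
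\end{prop}

\subsection{Generators and relations}

\begin{lem}\label{lem_bound}
If $b=\pm1$ and $a>d$, every pattern of class $(a,b)$ is a sum of patterns of classes $(a-1,b)$ and $(1,0)$.
\end{lem}

\begin{proof}
Renumber the columns found in Lemma \ref{lem_elementary} as $p_1<\dots<p_g$, where $g=sa-bd>s$. Let $p_0$ and $p_{g+1}$ be the integers just below and just above the range of columns in (a) or (b). It suffices to find $0\le j\le g-s$ with
\begin{equation}\label{eq_cut}
p_{j+s}<p_{j+1}+n\qquad\text{and}\qquad p_j+n<p_{j+s+1}.
\end{equation}
Then the factors numbered $j+1,\dots,j+s$ form a diagonal term in (c). The others form a diagonal term of class $(a-1,b)$, once the gap is closed using periodicity. Both are initial monomials, so they come from patterns.

Let $b=1$. By i) and ii), $p_{j+s}\ge p_j+n$ for $1\le j\le g-s$, so the second inequality in \eqref{eq_cut} always holds. The columns lie in $a$ intervals of $n$ integers each, and $g>(s-1)a$. So the first inequality holds for some $j$.

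Let $b=-1$. Now $p_{j+s}\le p_j+n$ for $1\le j\le g-s$, so the first inequality always holds. If the second always failed, then $g+1\le(s+1)a$ would give $p_{g+1}-p_0\le na$. But $p_{g+1}-p_0=na+\gamma+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_balanced}]
(1) Recording the class by two further variables, we embed $\Cox(R)$ in a polynomial ring. By Proposition \ref{prop_basis}, its initial algebra is the semigroup ring of patterns, which is finitely generated and normal. By \cite[Section 2]{CHV}, $\Cox(R)$ degenerates flatly to this ring and is Cohen--Macaulay. It is factorial, being the ring of $G'$-invariants of the factorial ring $k[Y]$. Hence it is Gorenstein.

(2) Call a multiset of elementary patterns \emph{standard} if it is the decomposition \eqref{eq_sort} of its sum. This means that all members have the same $b$ and can be ordered so that $\lambda^0\le\dots\le\lambda^{q-1}\le\lambda^0+1$. Thus a multiset is standard if all its pairs are.

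Let $\omega(\lambda)=\sum(\lambda_u-\lambda_v)^2$, summed over all pairs of positions in rows $1,\dots,s$. Replacing a nonstandard pair $\lambda,\mu$ by the decomposition of $\lambda+\mu$ lowers the triple
\[
\Bigl(\#\{\text{members with }b\ne0\},\ \ \#\{\text{members}\},\ \ \sum\omega\Bigr)
\]
lexicographically. This is clear if $\lambda,\mu$ have different $b$. If they have the same $b$, then $\lambda-\mu$ is periodic and vanishes at $(1,l_1)$. So it takes two values differing by at least two, which the new difference does not, and $\sum\omega$ drops by convexity.

The expansion of $[\lambda][\mu]$ is $[\lambda+\mu]$ plus basis elements with smaller initial monomials. By induction on the initial monomial and then on the triple, these relations reduce every monomial in the elementary minors to a combination of basis elements. Hence they generate all relations.

(3) The elementary patterns of classes $(m+1,b)$ and $(m+2,b)$, for fixed $b=\pm1$, generate the ring in question. The relations in (2) among them are quadrics in the same generators. Order monomials in these generators first by their initial monomials in $k[H]$ and then by $\sum\omega$. The argument for (2) shows that the quadrics form a Gr\"obner basis.
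\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cox}]
The first assertion is in Proposition \ref{prop_invariants}. For balanced $E$, the formulas follow from Proposition \ref{prop_basis} and \eqref{eq_sort}, and the bound $m\le d-1$ follows from Lemma \ref{lem_bound}.

For general $E$, the restriction $\Cox(R(V,s,d))\to\Cox(R)$ is surjective by Propositions \ref{prop_Z} and \ref{prop_invariants}. It maps the spaces $W,W_m$ of $V$ onto those of $E$, since on a dense open set they consist of the Pl\"ucker coordinates of $F$ and of $H^0(F(m))$. The same holds for $W'_m$, because $H^0(V^\vee(m))\to H^0(E^\vee(m))$ is surjective for $m\ge-1$ by \eqref{eq_V}. Finally, $R$ is a Mori dream space by \cite[Proposition 2.9]{HK}.
\end{proof}

\section{Mori chambers and models of $R$}\label{sec_cones}

We keep the assumptions $s\ge2$ and $d>d_0$.

\begin{lem}\label{lem_theta}
The nef cone of $R$ is spanned by $\theta_{m_1}$ and $\alpha$. For $m_0<m\le m_1$, the classes $\theta_{m-1},\theta_m$ span a Mori chamber with model $R_m$. The classes $\theta_{m_0}$ and $\theta_{\lfloor d/s\rfloor}$ span edges of $\Eff(R)$ and $\Mov(R)$ respectively.
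\end{lem}

\begin{proof}
For $m\ge m_0$, the base locus of $W_m$ is $\Sigma_m=\{F\mid H^1(F(m))\ne0\}$. It is a proper subset by Proposition \ref{prop_Z}, so $\theta_{m_0}$ spans an edge of $\Eff(R)$ by Theorem \ref{thm_cox}. If $\calo(-a)$ is the lowest summand of $F$, then $F\in\Sigma_m$ means $a\ge m+2$. By the criterion for embedding $F$ in $E$, the possible values of $a$ are exactly $m_0+1,\dots,m_1+1$. Hence $\Sigma_{m_0}\supsetneq\dots\supsetneq\Sigma_{m_1}=\emptyset$.

By Theorem \ref{thm_cox}, all classes strictly between $\theta_{m-1}$ and $\theta_m$ have stable base locus $\Sigma_{m-1}$ and define the same rational map
\[
F\mapsto\bigl(H^0(F(m-1)),H^0(F(m))\bigr)\in R_m.
\]
Stable base loci are constant on the interior of a Mori chamber. Since $\alpha$ is nef and not ample, the chambers and the nef cone are as stated.

To identify the model, we use the construction of \cite[Section 4]{St} and \cite[Section 2]{It}. As $H^1(E(m-1))=0$, there is a canonical exact sequence
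\[
0\to H^0(E(m-1))\otimes\calo(-1)\to H^0(E(m))\otimes\calo\to E(m)\to0.
\]
For $(K,K')\in R_m$, put $F(m)=\coker(K\otimes\calo(-1)\to K'\otimes\calo)$. This identifies $R_m$, also in families, with the moduli space of maps $F\to E$ from bundles of rank $s$ and degree $-d$ such that $H^1(F(m-1))=0$ and $H^0(F(m))\to H^0(E(m))$ is injective. Each summand of such an $F$ maps nontrivially to $E$, so $F$ is nonpositive. Thus an open subset of $Z$ is a $G$-bundle over $R_m$. Hence $R_m$ is integral and the map above is birational.

Let $m=\lfloor d/s\rfloor$. If $F\in\Sigma_m$ has lowest summand $\calo(-a)$, then
\[
\ext^1(F,F)\ge h^1(F^\vee(-a))\ge s(a-1)-d+1\ge2.
\]
The surjections $\nu\in X$ with kernel $F$ form a $G$-orbit of codimension $\ext^1(F,F)$, and $Z\to X$ is smooth outside a subset of codimension two. So $\theta_m$ is movable. If $s\nmid d$, then $m=m_0$ and we are done. If $s\mid d$, then $m=m_0+1$ and $\dim W_{m_0}=1$. So $\Sigma_{m_0}$ is a divisor, and no class beyond $\theta_m$ is movable.
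\end{proof}

\begin{lem}\label{lem_dual}
Let $r\ge1$. After twisting by $\calo(-c)$, the Quot scheme $R'$ also satisfies the strict degree bound. Duality gives a birational map $R\dashrightarrow R'$, which is an isomorphism in codimension one if $r\ge2$.
\end{lem}

\begin{proof}
We have $R'=R(E^\vee(-c),r,d'+rc)$, and the difference $d-d_0$ is the same for $R$ and $R'$. This is immediate for $c\le1$. For $c\ge2$ and $a'=c-2-a$, it follows from the identity
\[
d'+rc-r(a'+1)-h^1(E^\vee(a'-c))=d-s(a+1)-h^1(E(a)),
\]
which is Serre duality and Riemann--Roch.

If $Q$ has torsion, then $F$ has colength one in a point of $R(E,s,d-1)$. By Proposition \ref{prop_Z}, such $F$ form a locus of dimension at most $(\dim R-n)+s=\dim R-r$. Likewise the quotients with torsion have codimension at least $s$ in $R'$. The complements are identified by $F\mapsto Q^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_models}]
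Lemma \ref{lem_theta} treats one side of $\alpha$. For $m\ge-1$, the base locus of $W'_m$ is $\{\Ext^1(Q,\calo(m))\ne0\}$. If $r=0$, all $W'_m$ vanish and we are done.

Let $r\ge1$. By Lemma \ref{lem_dual} we have $d'+rc>r(c-1)$, so $m'_0\ge-1$. By Proposition \ref{prop_Z} for $R'$, a general $Q$ is a bundle whose summands have degrees differing by at most one. Thus $W'_m\ne0$ exactly for $m\ge m'_0$, and $\theta'_{m'_0}$ spans the second edge of $\Eff(R)$.

If $r=1$, then $m'_0=m'_1$, and $\alpha$ defines a birational morphism onto the projective space $R'$. It is a divisorial contraction, so exactly one chamber lies beyond $\alpha$, and it is not movable. If $r\ge2$, the classes $\alpha$ of $R$ and $R'$ agree, and $\theta'_m=-\det R\pi_*\calq^\vee(m)$ on their common open set. So the remaining assertions are Lemma \ref{lem_theta} for $R'$.
\end{proof}

\section{A Quot scheme which is not a Mori dream space}\label{sec_counter}

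In this section $\operatorname{char}k=0$. Write $E_0=\bigoplus_{i=1}^4\calo(e_i)$ with $(e_1,\dots,e_4)=(143,79,241,0)$, and let $R$ be the Quot scheme of its length two quotients. Like every Quot scheme of torsion quotients of a bundle on a smooth curve, $R$ is smooth and irreducible. Its dimension is $8$.

\subsection{Sections on $R$}
Let $P\to\P^1$ be the bundle of one-dimensional quotients of $E_0$. Its Cox ring is $S=k[x,y,z_1,\dots,z_4]$, with $\deg x=\deg y=(1,0)$ and $\deg z_i=(-e_i,1)$. Set $\Delta=x\otimes y-y\otimes x$.

\begin{lem}\label{lem_sections}
The Picard number of $R$ is two. For even $b$, the space $H^0(R,m\alpha+b\theta_0)$ consists of the symmetric elements of $S_{(m,b)}\otimes S_{(m,b)}$ which vanish to order at least $b$ along the diagonal of $P\times P$.
\end{lem}

\begin{proof}
The quotients isomorphic to $k(t)^2$, $t\in\P^1$, form a locus of dimension $5$. Its complement is identified with the open set $U\subset\Hilb^2(P)$ of subschemes $\xi$ not contained in a fiber, by pushing $\calo_P(1)|_\xi$ forward to $\P^1$. Since $\Hilb^2(P)$ has Picard number three and $U$ is the complement of a prime divisor, $R$ has Picard number two.

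The blow-up of the diagonal in $P\times P$ is a double cover of $\Hilb^2(P)$. Let $D$ be its exceptional divisor. Over $U$, the class $\theta_m=\det\pi_*\calq(m)$ pulls back to $\calo(m,1)\boxtimes\calo(m,1)(-D)$, and its sections correspond to antisymmetric ones. So the sections of $m\alpha+b\theta_0$ are the symmetric fractions $g/\Delta^j$ of the stated degree and order. Suppose $j>0$ and $\Delta\nmid g$. On a general fiber $\P^3\times\P^3$ of $\{\Delta=0\}$, $g$ is then a nonzero form of bidegree $(b,b)$ with order greater than $b$ along the diagonal. This is impossible.
\end{proof}

\subsection{A parallelepiped}
Consider the following linear forms in $p=(p_0,p_1,p_2)$:
\begin{gather*}
\ell_0=3p_0+4p_1+4p_2,\qquad\ell_1=4p_0-5p_2,\qquad\ell_2=5p_0-3p_1+3p_2,\\
\ell_3=-4p_0+p_1+2p_2,\qquad\ell_4=-\ell_1-\ell_2-\ell_3.
\end{gather*}
The forms $\ell_1,\ell_2,\ell_3$ have determinant $-1$, and
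\begin{equation}\label{eq_forms}
\ell_0=143\ell_1+79\ell_2+241\ell_3,\qquad15\ell_0+24\ell_1+20\ell_2=241p_0.
\end{equation}
At $v=(20,9,-4)$, the forms $\ell_0,\ell_1,\ell_2$ take the values $80,100,61$. Let
\[
\Pi=\{p\in\R^3\mid0\le\ell_i(p)\le\ell_i(v)\text{ for }i=0,1,2\}.
\]
It is stable under $p\mapsto v-p$. By \eqref{eq_forms}, we have $0\le p_0\le20$ on $\Pi$, with equality only at the vertices $0$ and $v$. Let $T_j$ be the space of Laurent polynomials
\[
g=\sum_{p\in j\Pi\cap\Z^3}g_p\,\xi^{p_0}\eta^{p_1}\zeta^{p_2}
\]
which vanish to order at least $20j$ at $(1,1,1)$.

\begin{prop}\label{prop_T}
The ring $T=\bigoplus_{j\ge0}T_j$ is not finitely generated.
\end{prop}

\begin{proof}
Blow up the toric threefold of $\Pi$ at $(1,1,1)$. Let $A$ be the pullback of the ample $\Q$-divisor given by $\Pi$, minus $20$ times the exceptional divisor. Then $T$ is the section ring of $A$. A nef and big divisor with a finitely generated section ring is semiample \cite[Theorem 2.3.15]{La}. We show that $A$ is nef and big but not semiample.

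Clearly $A$ is nonnegative on curves which lie in the exceptional divisor or miss it. The points $v\pm(0,20,0)$ and $v\pm(0,0,20)$ lie in $2\Pi$. So $T_2$ contains monomial multiples of $(\eta-1)^{40}$ and of $(\zeta-1)^{40}$. Hence the only curve left to check is the strict transform of $\{\eta=\zeta=1\}$. On it $A$ has degree $20-20=0$. Thus $A$ is nef. It is big because
\[
A^3=6\cdot80\cdot100\cdot61/241-20^3>0.
\]

Let $j\geq1$ and $g\in T_j$. The polynomial $g(\xi,1,1)$ has degree at most $20j$ and is divisible by $(\xi-1)^{20j}$. So $g_0=g_{jv}$. A lattice point of $j\Pi$ with $p_0=1$ satisfies $p_1+p_2\ge0$, $p_2\le0$ and $p_1-p_2\le1$, and therefore $p_2=0$. It follows that
\[
\frac{\partial g}{\partial\zeta}(\xi,1,1)=\sum_pp_2\,g_p\,\xi^{p_0}
\]
is divisible by $\xi^2(\xi-1)^{20j-1}$. Its degree is at most $20j$, so it is zero. Its coefficient of $\xi^{20j}$ is $-4jg_{jv}$. Hence $g_0=0$, and the torus fixed point of the vertex $0$ is in the stable base locus of $A$.
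\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
(1) Choose an integer $q\ge10$ such that $\ell_3+q$ and $\ell_4+q$ are nonnegative on $\Pi$. For $p\in\Z^3$, set
\[
\mu_j(p)=y^{\ell_0(p)}z_1^{\ell_1(p)}z_2^{\ell_2(p)}z_3^{\ell_3(p)+jq}z_4^{\ell_4(p)+jq}.
\]
By \eqref{eq_forms}, these are exactly the Laurent monomials of degree $(-241jq,2jq)$ which do not involve $x$. Both $\mu_j(p)$ and $\mu_j(jv-p)$ lie in $S$ if and only if $p\in j\Pi$. For a Laurent polynomial $g$ supported on $j\Pi$, put
\[
\sigma_g=\Delta^{j(2q-20)}\sum_pg_p\,\mu_j(p)\otimes\mu_j(jv-p).
\]
The $\mu_0(p)$ form a direct summand of the character lattice of the torus of $P$. So the order of $\sigma_g$ along the diagonal is $j(2q-20)$ plus the order of $g$ at $(1,1,1)$. By Lemma \ref{lem_sections} with $b=2jq$, the element $\sigma_g$ is a section on $R$ if and only if $g\in T_j$ and $g_p=g_{jv-p}$ for all $p$. These $g$ form the ring $T^+$ of invariants of an involution of $T$, and $g\mapsto\sigma_g$ embeds $T^+$ in the ring
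\[
\mathcal R=\bigoplus_{m\in\Z,\ b\in2\Z}H^0(R,m\alpha+b\theta_0).
\]

Suppose that $R$ is a Mori dream space. Then $\mathcal R$ is finitely generated. The group $\SL_2$ acts on $\mathcal R$ through $x,y$. The ring $\mathcal R'$ of invariants of the subgroup $x\mapsto x+ty$ is finitely generated, since it is isomorphic to $(\mathcal R\otimes k[\A^2])^{\SL_2}$. Its elements are polynomials in $\Delta$ and the two copies of $y,z_1,\dots,z_4$. Grade $\mathcal R'$ by $(m,b)$ and by the total degree in each of $x,z_1,\dots,z_4$. Then the $\sigma_g$ with $g\in T^+_j$ fill out one graded piece, whose degree is $j$ times a fixed vector. Hence $T^+$ is finitely generated.

The domain $T$ is integral over $T^+$, and the extension of fraction fields is finite. By finiteness of the integral closure, $T$ is finitely generated. This contradicts Proposition \ref{prop_T}. So $\mathcal R$ is not finitely generated and $R$ is not a Mori dream space.

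(2) Let $\Omega$ be the open set of subsheaves $F\subset E_0\oplus\calo(241)^r$ whose projection to $E_0$ is injective. It is the total space of the vector bundle $\pi_*\calf^\vee(241)^{\oplus r}$ on $R$, so its closure is a component. A general $F\to E_0$ drops rank by one at two points, and $F^\vee(241)$ is globally generated. Hence a general point of $\Omega$ has a locally free quotient.

Suppose that the normalization of this component has a finitely generated Cox ring. Inverting the equations of the boundary divisors, we see that the smooth open set $\Omega$ has one too. The part of weight zero for the scaling of the fibers is $\Cox(R)$. It would be finitely generated, contrary to (1).
\end{proof}

\end{document}
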